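\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\bp}{{\boldsymbol p}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Discretization under dwell time constraints:\\
A short proof with a sharp bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mejstrik and Protasov proved that discretizing a linear switching system with
dwell time changes its Lyapunov exponent by at most an explicit quantity,
quadratic in the step size. We give a shorter proof. Their geometric estimate
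for the distance between an arc and its chord is replaced by one observation:
the gap between the norm of a matrix exponential and a suitable cosine
majorant is concave. The resulting bound is stronger than the original one and
allows larger steps. A planar example shows that it is sharp.
\end{abstract}

\section{Introduction}

This note concerns the equation
\begin{equation}\label{eq.main}
\dot\bx(t)=A(t)\bx(t),\qquad A(t)\in\cA=\{A_1,\ldots,A_n\},\qquad t\ge 0,
\end{equation}
where the \emph{modes} $A_j$ are real $d\times d$ matrices. The
\emph{switching law} $A(\cdot)$ is piecewise constant, and each of its maximal
intervals of constancy has length at least $m$. The number $m>0$ is the
\emph{dwell time}.

\subsection{Statement of the problem}

The stability of~\eqref{eq.main} is governed by its \emph{Lyapunov exponent}
$\sigma(\cA)$. This is the infimum of those $\alpha$ for which each trajectory
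is $O(e^{\alpha t})$, with a constant that may depend on the trajectory.
Chitour, Guglielmi, Protasov, and Sigalotti~\cite{CGPS21} compute $\sigma(\cA)$
by means of systems on graphs and their multinorms~\cite{CGP18}. Protasov and
Kamalov~\cite{PK23} develop a closely related method for switching intervals
bounded from both sides.

If only the interval lengths $m,m+h,m+2h,\ldots$ are allowed, one obtains a
discrete system with an exponent $\sigma_h$. The question is how much growth
this restriction can hide. The main theorem of Mejstrik and
Protasov~\cite[Section~III]{MP24} answers it for irreducible systems:
\begin{equation}\label{eq.MP}
\sigma_h\ \le\ \sigma(\cA)\ \le\
\sigma_h-\frac1m\ln\Bigl(1-\frac{\omega^2h^2}{8}\Bigr),
\qquad
\omega^2=\max_j\bigl\|(A_j-\sigma_hI)^2\bigr\|_j ,
\end{equation}
where $\{\|\cdot\|_j\}$ is an extremal multinorm of the discrete system.

Their proof~\cite[Section~IV]{MP24}, the only one we know of, has three stages.
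The first bounds the distance from a $C^2$ arc to its chord in an arbitrary
norm. It selects the farthest point of the arc and the point of the chord
nearest to it, separates the chord from a ball, and applies Taylor's formula.
The second stage turns this into an inequality for the largest norm of a
solution of $\dot\bx=A\bx$ between two grid points, and solves that inequality.
The third multiplies the resulting estimates along a trajectory.

\subsection{Overview of the main results}

We replace the first two stages by Lemma~\ref{l.cos}. Its proof takes a few
lines and uses only the dual formula for a norm and the fact that a concave
function on a segment has its minimum at an endpoint. It gives~\eqref{eq.MP}
with $\cos(\omega h/2)$ in place of the smaller number $1-\omega^2h^2/8$, and
it works for $\omega h<\pi$ rather than $\omega h<\sqrt8$
(Theorem~\ref{th.main}). No result of~\cite{MP24} is used.

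Comparison with a positive solution of $\ddot w+\omega^2w=0$ is a classical
device, familiar from Sturm's theory and from the generalized maximum
principle~\cite[Chapter~1]{PW67}. A factor $1/\cos$ also occurs when
polynomials are estimated by their values on a grid~\cite{EZ64}. What we add is
the application of this comparison, through concavity, to the nonsmooth
function $\|e^{tA}\|$. The passage from one mode to the whole system is the
usual count of switches, and here we follow~\cite{MP24}.

\subsection{The structure of the paper}

Section~\ref{sec.pre} fixes the definitions. The theorem is stated in
Section~\ref{sec.thm} and proved in Section~\ref{sec.proof}.
Section~\ref{sec.ex}, which the proof does not need, shows that the estimate is
sharp. Vectors are printed in bold, and $|\cdot|$ is the Euclidean norm. A
vector norm and its operator norm share the same symbol.

\section{Preliminary facts. The discretized system}\label{sec.pre}

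We work with the notions of~\cite{CGP18,MP24}.

\begin{definition}
Take the complete directed graph with loops on the vertices $1,\ldots,n$. Give
each loop the duration $h_{jj}=h$, and each edge $i\to j$ with $i\ne j$ the
duration $h_{ji}=m$. Let the edge $i\to j$ carry the matrix
$E_{ji}=e^{h_{ji}A_j}$. This is the \emph{$h$-discretization} $\cA_h$.
\end{definition}

A path $i_0\to\cdots\to i_k$ has the product
$\Pi=E_{i_ki_{k-1}}\cdots E_{i_1i_0}$ and a duration $T$, the sum of the
durations of its edges. The logarithm of the Markovian joint spectral radius of
$\cA_h$ is
\[
\sigma_h=\lim_{k\to\infty}\ \max\ \frac{\ln|\Pi|}{T},
\]
with the maximum taken over the paths of $k$ edges. The limit exists and is the
same for all norms~\cite{CGP18}.

\begin{definition}
Norms $\|\cdot\|_1,\ldots,\|\cdot\|_n$ on $\RR^d$ form an \emph{extremal
multinorm} of $\cA_h$ if, for all $\bx$, all $j$, and all $i\ne j$,
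\begin{equation}\label{eq.ext}
\|e^{hA_j}\bx\|_j\le e^{\sigma_hh}\|\bx\|_j,
\qquad
\|e^{mA_j}\bx\|_j\le e^{\sigma_hm}\|\bx\|_i .
\end{equation}
\end{definition}

The \emph{shift} $A_j\mapsto A_j-\alpha I$ multiplies each trajectory by
$e^{-\alpha t}$ and each product by $e^{-\alpha T}$. It therefore lowers both
$\sigma(\cA)$ and $\sigma_h$ by $\alpha$, and changes neither the extremal
multinorms nor the matrices $A_j-\sigma_hI$.

\section{The fundamental theorem}\label{sec.thm}

\begin{theorem}\label{th.main}
For every system~\eqref{eq.main} and every $h>0$, we have
$\sigma_h\le\sigma(\cA)$. Let $\{\|\cdot\|_j\}_{j=1}^n$ be any extremal
multinorm of $\cA_h$, and put
$\omega=\max_j\|(A_j-\sigma_hI)^2\|_j^{1/2}$. If $\omega h<\pi$, then
\begin{equation}\label{eq.cos}
\sigma(\cA)\ \le\ \sigma_h-\frac1m\ln\cos\frac{\omega h}{2}.
\end{equation}
\end{theorem}

\begin{corollary}[Mejstrik and Protasov~\cite{MP24}]
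The lower bound in~\eqref{eq.MP} holds for all $h>0$. The upper bound holds
whenever its logarithm is defined, that is, for $\omega^2h^2<8$.
\end{corollary}

\begin{proof}
We have $\sqrt8<\pi$ and $\cos u\ge1-u^2/2$.
\end{proof}

\begin{remark}\label{r.irr}
The proof does not use irreducibility, whose only role in~\cite{MP24} is to
supply the multinorm. By~\cite{CGP18}, an extremal multinorm exists if $\cA_h$
is irreducible. This means that subspaces $V_1,\ldots,V_n$ with
$E_{ji}V_i\subset V_j$ for all $i,j$ are either all zero or all equal to
$\RR^d$.

This property follows from the irreducibility of $\cA$ throughout the range of
the theorem. Indeed, $\omega h<\pi$ is possible only if all eigenvalues of the
modes satisfy $|\mathrm{Im}\,\lambda|<\pi/h$. In that case $hA_j$ is the
principal logarithm of $e^{hA_j}$, hence a polynomial in it. So
$A_jV_j\subset V_j$, and $V_i\subset e^{-mA_j}V_j=V_j$ for all $i\ne j$. Thus
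all the $V_j$ equal one common invariant subspace of $\cA$.
\end{remark}

\section{Proofs of the main results}\label{sec.proof}

The idea is to scale an arch of the cosine down until it touches the graph of
$\|e^{tA}\|$. The gap between the two graphs is concave, so they touch at an
end of the arch, where the norm is known.

\begin{lemma}\label{l.cos}
Let $\|e^{hA}\|\le1$ and $\|A^2\|\le\omega^2$ in the operator norm induced by
some norm on $\RR^d$, where $h>0$ and $0\le\omega h<\pi$. Then
$\|e^{tA}\|\le1/\cos(\omega h/2)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Since $\|e^{(t+h)A}\|\le\|e^{tA}\|$, we need only consider $t\in[0,h]$. There
$\cos\bigl(\omega(t-h/2)\bigr)>0$. Let $C$ be the least number such that
\[
\|e^{tA}\|\ \le\ w(t):=C\cos\bigl(\omega(t-h/2)\bigr),\qquad t\in[0,h].
\]
The gap $g(t)=w(t)-\|e^{tA}\|$ then has minimum zero. It is the pointwise
minimum of the functions $w(t)-\bp(e^{tA}\bx)$ over unit vectors $\bx$ and
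linear functionals $\bp$ of norm one. Each of them has the second derivative
\[
-\omega^2w(t)-\bp(A^2e^{tA}\bx)\ \le\ -\omega^2w(t)+\omega^2\|e^{tA}\|\ \le\ 0 .
\]
Hence $g$ is concave, and it attains its minimum at $0$ or at $h$. So
$C\cos(\omega h/2)$ equals $\|I\|$ or $\|e^{hA}\|$, and is at most $1$.
Therefore $\|e^{tA}\|\le C\le1/\cos(\omega h/2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.main}]
\emph{The upper bound.} After a shift, $\sigma_h=0$. Put
$M=1/\cos(\omega h/2)\ge1$. By~\eqref{eq.ext} and Lemma~\ref{l.cos},
\begin{align}
\|e^{tA_j}\bx\|_j&\le M\|\bx\|_j &&(t\ge0),\label{eq.a}\\
\|e^{tA_j}\bx\|_j&\le M\|e^{mA_j}\bx\|_j\le M\|\bx\|_i
&&(t\ge m,\ i\ne j).\label{eq.b}
\end{align}
On any trajectory, $\bx(T)$ is obtained from $\bx(0)$ by at most $T/m+1$
factors $e^{tA_j}$. Neighbouring factors have different modes, and $t\ge m$ in
all but possibly the last. Apply~\eqref{eq.a} to the first and last factors,
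and apply~\eqref{eq.b} to each of the others, with $i$ the preceding mode.
Since all norms on $\RR^d$ are equivalent, this gives
$|\bx(T)|\le c\,M^{T/m+1}|\bx(0)|$, where $c$ depends only on the multinorm.
Hence $\sigma(\cA)\le\frac1m\ln M$, which is~\eqref{eq.cos}.

\smallskip
\emph{The lower bound.} This half is stated as trivial in~\cite{MP24}, because
paths are special switching laws. As the constant in the definition of
$\sigma(\cA)$ may depend on the trajectory, we include the standard compactness
argument (cf.~\cite{DL92}). By shifting, it suffices to show that
$\sigma(\cA)<0$ implies $\sigma_h\le0$.

An infinite path from a vertex $j$, preceded by the mode $A_j$ for time $m$, is
an admissible switching law. Its trajectories tend to zero and $e^{mA_j}$ is
invertible, so the products along the path tend to zero. Call a path
\emph{expanding} if $|\Pi|>1$ for each of its nonempty initial segments. No
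infinite path is expanding, so by K\"onig's lemma only finitely many finite
paths are. Now cut any finite path after its longest initial segment, possibly
empty, with $|\Pi|\le1$. By submultiplicativity, the remainder is expanding,
and the norm of its product is at least that of the whole product. Thus the
products are uniformly bounded, and $\sigma_h\le0$.
\end{proof}

\section{An example}\label{sec.ex}

We show that the error term in~\eqref{eq.cos} cannot be multiplied by any
constant less than one. For $a>1$, take
\[
A_1=\begin{pmatrix}0&-a\\ 1/a&0\end{pmatrix},\qquad
A_2=\begin{pmatrix}0&-1/a\\ a&0\end{pmatrix}.
\]
Then $A_j^2=-I$, so $e^{tA_j}=I\cos t+A_j\sin t$. In the maximum norm, this
matrix has norm at most $1+a|\sin t|$. Let $h=\pi/N$ and
$m=K\pi+\pi/2-h/2$, with integers $N\ge2$ and $K\ge1$.

Alternate the two modes, each for the time $m+h/2$. The matrix of one period is
$A_1A_2=-\mathrm{diag}(a^2,a^{-2})$. On the other hand, every length $t=m+kh$
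lies at distance at least $h/2$ from $\pi/2+\pi\ZZ$, so
$|\sin t|\le\cos(h/2)$. Apart from its initial loops, a path of duration $T$
consists of at most $T/m$ blocks of such lengths. Also, all products have
determinant one. These facts give
\[
\sigma(\cA)\ge\frac{\ln a}{m+h/2},\qquad
0\le\sigma_h\le\frac1m\ln\Bigl(1+a\cos\frac h2\Bigr),
\]
and hence
\[
\liminf_{K\to\infty}\ m\bigl(\sigma(\cA)-\sigma_h\bigr)\ \ge\
-\ln\Bigl(\cos\frac h2+\frac1a\Bigr).
\]

The modes have the eigenvalues $\pm\sqrt{-1}$, so $\cA$ is irreducible and an
extremal multinorm exists by Remark~\ref{r.irr}. In any such multinorm, the
identity $A_j\sin h=e^{hA_j}-I\cos h$ gives
$\|A_j\|_j\le(e^{\sigma_hh}+1)/\sin h$. Since $\sigma_h\to0$ and
$(A_j-\sigma_hI)^2=(\sigma_h^2-1)I-2\sigma_hA_j$, it follows that $\omega\to1$
as $K\to\infty$. Taking first $a$ and then $K$ large, we bring the ratio of
$\sigma(\cA)-\sigma_h$ to $-\frac1m\ln\cos(\omega h/2)$ as close to $1$ as we
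wish. Since $N$ is arbitrary, the coefficient $1/8$ in~\eqref{eq.MP} is optimal
as well.

Finally, take the same matrices with $h=m=\pi$. Every $E_{ji}$ equals $-I$, so
$\sigma_h=0$, the Euclidean norms form an extremal multinorm, and $\omega=1$.
Alternating the modes with lengths $3\pi/2$ gives
$\sigma(\cA)\ge\frac{2}{3\pi}\ln a$, which is unbounded in $a$. Thus no
estimate in terms of $\omega$, $h$, and $m$ alone can cover the case
$\omega h=\pi$.

\end{document}
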